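\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\op}{o_{\PP}(1)}
\newcommand{\convl}{\xrightarrow[T\to\infty]{\mathrm{law}}}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}

\begin{document}

\title{Drift estimation for a threshold diffusion through two running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
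\maketitle

\begin{abstract}
A drifted Oscillating Brownian motion is a diffusion whose drift and
volatility take one value above zero and another one below. A.~Lejay and
P.~Pigato described the long time behavior of the maximum likelihood
estimator of the two drift values. There are five regimes, and their proof
draws on four separate bodies of results.

We give a short proof that covers all the regimes, explicit densities
included. It rests on one identity: the running maxima of two independent
Brownian motions with drift, read at the two occupation times, are both equal
to half of the local time. The rest follows from the law of large numbers,
scaling and first passage laws for Brownian motion.

The identity also shows that two Gaussian variables, stated to be independent
in one of the null recurrent regimes, are in fact dependent. We give their
joint law.
\end{abstract}

\noindent\textbf{AMS 2020:} primary: 62M05; secondary: 62F12; 60J55; 60J60.

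\section{Introduction}

Let $\xi$ be a \emph{drifted Oscillating Brownian motion}, that is, a
solution to
\begin{equation}
  \label{eq:sde}
  \xi_t=\xi_0+\int_0^t\sigma(\xi_s)\vd W_s+\int_0^t b(\xi_s)\vd s,
  \qquad
  (\sigma(x),b(x))=
  \begin{cases}
    (\sigma_+,b_+)&\text{if }x\geq0,\\
    (\sigma_-,b_-)&\text{if }x<0,
  \end{cases}
\end{equation}
where $W$ is a Brownian motion, $\sigma_\pm>0$, $b_\pm\in\RR$ and
$\xi_0\in\RR$. A solution exists by \cite{legall}. From a path observed on
$[0,T]$, the maximum likelihood estimator $\beta^\pm_T$ of $b_\pm$ is the
displacement accumulated on the corresponding half-line, divided by the time
$Q^\pm_T$ spent there.

In \cite{LP}, A.~Lejay and P.~Pigato determine the behavior of
$(\beta_T^+,\beta_T^-)$ as $T\to\infty$ for all the signs of $b_+$ and $b_-$.
Their main result consists of five statements
\cite[Propositions~3--7]{LP}, one for each regime. The ergodic regime is
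handled by the ergodic theorem and a stable central limit theorem for
martingales \cite{CP}. The driftless regime uses the trivariate density of
the Skew Brownian motion \cite{ABTWW,GS}. The other null recurrent regime
uses asymptotics of the Green kernel, the limit theorems of R.~H\"opfner and
E.~L\"ocherbach \cite{HL}, and a tightness argument in path space. The two
transient regimes use Laplace transforms due to J.~Pitman and M.~Yor
\cite{PY}, which are then inverted twice.

In \cite{MP}, S.~Mazzonetto and P.~Pigato extend the study to piecewise
affine drifts, but their long time results assume ergodicity. We know of no
proof for the five regimes other than that of \cite{LP}.

In this article, we replace all these tools by the identity
\begin{equation}
  \label{eq:intro}
  S^+(Q_T^+)=\tfrac12L_T(\xi)=S^-(Q_T^-).
\end{equation}
Here $L(\xi)$ is the local time at $0$, and $S^+$, $S^-$ are the running
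maxima of two \emph{independent} Brownian motions with drifts $-b_+$ and
$b_-$. Since $Q_T^++Q_T^-=T$, the growth of the two maxima decides how time
is shared between the half-lines. The estimation errors are read on the same
two Brownian motions. Table~\ref{table:summary} shows how the five regimes
arise. Besides Tanaka's formula, Knight's theorem and Skorokhod's lemma, which
give \eqref{eq:intro} in a few lines, we only use textbook properties of
Brownian motion. No result of \cite{LP} is assumed.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{llcccc}
    \toprule
    &&$S^+(u)$&$S^-(u)$&$\beta_T^+-b_+$&$\beta_T^--b_-$\\
    \midrule
    \textbf{(E)} &$b_+<0$, $b_->0$&$u$&$u$&$T^{-1/2}$&$T^{-1/2}$\\
    \textbf{(N0)}&$b_+=0$, $b_-=0$&$\sqrt u$&$\sqrt u$&$T^{-1/2}$&$T^{-1/2}$\\
    \textbf{(N1)}&$b_+=0$, $b_->0$&$\sqrt u$&$u$&$T^{-1/2}$&$T^{-1/4}$\\
    \textbf{(T0)}&$b_+>0$, $b_-\geq0$&bounded&unbounded&$T^{-1/2}$&$1$\\
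    \textbf{(T1)}&$b_+>0$, $b_-<0$&bounded&bounded&$T^{-1/2}$&$1$\\
    \bottomrule
  \end{tabular}
  \caption{\label{table:summary}Orders of magnitude of the maxima and of the
  errors. In the last row, the errors are given on the event
  $\{\xi_T\to+\infty\}$.}
\end{table}

The decomposition behind \eqref{eq:intro} is classical. For Brownian motion
it goes back to D.~Williams \cite{williams}. In \cite{KS84} and
\cite[Section~6.3]{KS}, I.~Karatzas and S.~Shreve use it to obtain the joint
law of position, local time and occupation time. In \cite{watanabe},
S.~Watanabe studies occupation times of general diffusions by such time
changes, and identities between total occupation times and hitting times are
the subject of \cite{SY}. Knight's theorem appears in \cite[Section~6.3]{LP}
as well, in one regime and without Skorokhod's lemma. Our contribution is to
derive the whole asymptotic theory of the estimator from this decomposition.

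Two assertions of \cite{LP} are false as printed (we always refer to the
arXiv version), and we prove them in corrected form. In case \textbf{N1}, the
limits of $Q_T^-/\sqrt T$ and $\sqrt T\beta_T^+$ have the stated laws but are
not independent (Remark~\ref{rem:N1}). In case \textbf{T1}, the probability
of escaping to $+\infty$ is misprinted (Remark~\ref{rem:T1}). All the other
assertions of \cite[Propositions~3--7]{LP} are proved as they stand, under
the same hypotheses.

\bigskip

\noindent\textbf{Outline.} Section~\ref{sec:mle} recalls the estimator. In
Section~\ref{sec:regime}, we prove \eqref{eq:intro} and deduce the regimes.
The results are stated in Section~\ref{sec:results}. Two elementary lemmas
are collected in Section~\ref{sec:aux}, and Section~\ref{sec:proofs} contains
the proofs, case by case. Section~\ref{sec:lik} records what the correction
in case \textbf{N1} implies for the likelihood ratio.

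\section{The maximum likelihood estimator}
\label{sec:mle}

\begin{notation}
We write $[x]^\pm=\max\{\pm x,0\}$. A formula containing $\pm$ or $\mp$
stands for two formulas, one with the upper signs and one with the lower
signs. The symbol $\op$ denotes a term that tends to $0$ in probability as
$T\to\infty$.
\end{notation}

Let $L(\xi)$ be the symmetric local time of $\xi$ at $0$. We set
$\ell_t=L_t(\xi)/2$ and
\begin{equation*}
  Q_t^\pm=\int_0^t\ind{\pm\xi_s>0}\vd s,\qquad
  M_t^\pm=\int_0^t\ind{\pm\xi_s>0}\vd W_s,\qquad
  R_t^\pm=\int_0^t\ind{\pm\xi_s>0}\vd\xi_s.
\end{equation*}
Since $\sigma_\pm>0$, the occupation times formula shows that $\xi$ spends no
time at $0$. Hence $Q_t^++Q_t^-=t$, and the right, left and symmetric local
times at $0$ agree. Tanaka's formula \cite[Section~VI.1]{RY} reads
\begin{equation}
  \label{eq:tanaka}
  [\xi_t]^\pm=[\xi_0]^\pm\pm R_t^\pm+\ell_t,
  \qquad\text{where}\qquad
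  R_t^\pm=b_\pm Q_t^\pm+\sigma_\pm M_t^\pm.
\end{equation}
The process $\ell$ is continuous and non-decreasing, starts from $0$, and
increases only on $\{t:\xi_t=0\}$.

The log-likelihood given by Girsanov's formula is
\begin{equation}
  \label{eq:lik}
  \log G_T(b_+,b_-)=\sum_\pm\frac1{\sigma_\pm^2}
  \Bigl(b_\pm R_T^\pm-\frac12b_\pm^2Q_T^\pm\Bigr).
\end{equation}
Whatever the values of $\sigma_\pm$, it is maximal at
\begin{equation}
  \label{eq:beta}
  \beta_T^\pm=\frac{R_T^\pm}{Q_T^\pm}
  =\pm\frac{[\xi_T]^\pm-[\xi_0]^\pm-\ell_T}{Q_T^\pm}.
\end{equation}
We set $\beta_T^\pm=0$ when $Q_T^\pm=0$. This convention does not affect the
limits below.

\begin{remark}[Discrete observations]
The estimator of \cite[Section~2.2]{LP} based on $(\xi_{iT/N})_{i\leq N}$ is
obtained by replacing $\ind{\pm\xi_s>0}$ with $\ind{\pm\xi_{\eta(s)}\geq0}$
in $R_T^\pm$ and $Q_T^\pm$, where $\eta(s)=\lfloor sN/T\rfloor T/N$. As
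$N\to\infty$, the second indicator tends to the first one whenever
$\xi_s\neq0$, hence for almost every $s$. By dominated convergence and the
It\^o isometry, the discretized integrals converge in $L^2$. So the discrete
estimator converges in probability to $\beta_T^\pm$ on $\{Q_T^\pm>0\}$, as
stated in \cite[Lemma~1]{LP}.
\end{remark}

\section{Pathwise characterization of the regimes}
\label{sec:regime}

\subsection{Two Brownian motions and one local time}

We use two classical facts.
\begin{itemize}[leftmargin=1.5em]
  \item \emph{Knight's theorem} \cite[Theorem~II.7.3$'$]{IW}. Let $M^+$ and
  $M^-$ be continuous local martingales starting from $0$, with
  $\langle M^+,M^-\rangle=0$. On an extension of the probability space, there
  are independent standard Brownian motions $B^+$ and $B^-$ such that
  $M_t^\pm=B^\pm(\langle M^\pm\rangle_t)$ for all $t\geq0$. The brackets need
  not tend to infinity.
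  \item \emph{Skorokhod's lemma} \cite[Lemma~3.6.14]{KS}. Let $x$ and $k$ be
  continuous functions with $x_0\leq0=k_0$ and $x\leq k$. If $k$ is
  non-decreasing and increases only on $\{t:k_t=x_t\}$, then
  $k_t=\max_{s\leq t}[x_s]^+$.
\end{itemize}
The martingales $M^\pm$ of Section~\ref{sec:mle} satisfy
$\langle M^\pm\rangle=Q^\pm$ and $\langle M^+,M^-\rangle=0$. With the
Brownian motions $B^\pm$ given by Knight's theorem, we define
\begin{equation*}
  X^\pm(u)=-[\xi_0]^\pm\mp\bigl(b_\pm u+\sigma_\pm B^\pm(u)\bigr)
  \quad\text{and}\quad
  S^\pm(u)=\max_{v\leq u}\,[X^\pm(v)]^+.
\end{equation*}
Thus $X^+$ and $X^-$ are independent Brownian motions with drifts $-b_+$ and
$b_-$.

\begin{lemma}
\label{lem:key}
Almost surely, for all $t\geq0$,
\begin{gather}
  \label{eq:xi}
  [\xi_t]^\pm=\ell_t-X^\pm(Q_t^\pm),\\
  \label{eq:key}
  S^+(Q_t^+)=\ell_t=S^-(Q_t^-),\\
  \label{eq:error}
  \beta_t^\pm-b_\pm=\sigma_\pm\frac{B^\pm(Q_t^\pm)}{Q_t^\pm}
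  \quad\text{if }Q_t^\pm>0.
\end{gather}
\end{lemma}

\begin{proof}
Inserting $M_t^\pm=B^\pm(Q_t^\pm)$ in \eqref{eq:tanaka} gives \eqref{eq:xi}
and \eqref{eq:error}. The left-hand side of \eqref{eq:xi} is non-negative,
and $\ell$ increases only when it vanishes. By Skorokhod's lemma,
$\ell_t=\max_{s\leq t}[X^\pm(Q_s^\pm)]^+$. This is \eqref{eq:key}, because
$Q^\pm$ maps $[0,t]$ onto $[0,Q_t^\pm]$.
\end{proof}

\subsection{The five regimes}

Almost surely, $B^\pm(u)/u\to0$ and therefore
$S^\pm(u)/u\to[\mp b_\pm]^+$ as $u\to\infty$. The overall maximum
$S^\pm(\infty)$ is infinite if $\pm b_\pm\leq0$, and finite otherwise. Let
\begin{equation*}
  A^+=\{S^+(\infty)<S^-(\infty)\}
  \quad\text{and}\quad
  A^-=\{S^-(\infty)<S^+(\infty)\}.
\end{equation*}

\begin{lemma}
\label{lem:regime}
The following holds almost surely as $T\to\infty$.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
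  \item On $\{Q_\infty^\pm=\infty\}$, we have $\beta_T^\pm\to b_\pm$ and
  $\ell_T/Q_T^\pm\to[\mp b_\pm]^+$.
  \item If $b_+\leq0\leq b_-$, then $Q_\infty^+=Q_\infty^-=\infty$.
  \item On $A^\pm$, we have $Q_\infty^\mp<\infty$, $Q_T^\pm/T\to1$,
  $\ell_\infty=S^\pm(\infty)$ and $\xi_T/T\to b_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from \eqref{eq:error} and \eqref{eq:key}.

In (ii), both maxima are unbounded. At least one of $Q_\infty^+$ and
$Q_\infty^-$ is infinite, so $\ell_\infty=\infty$ by \eqref{eq:key}. By
\eqref{eq:key} again, both are infinite.

On $A^+$, we have $S^-(Q_\infty^-)=\ell_\infty\leq S^+(\infty)<S^-(\infty)$,
which forces $Q_\infty^-<\infty$. Hence $Q_T^+/T\to1$ and
$\ell_\infty=S^+(\infty)$. By \eqref{eq:xi},
$\xi_T=X^-(Q_T^-)-X^+(Q_T^+)$, so $\xi_T/T\to b_+$. The argument on $A^-$ is
the same.
\end{proof}

The process $-\xi$ solves \eqref{eq:sde} with $(b_+,b_-,\sigma_+,\sigma_-)$
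replaced by $(-b_-,-b_+,\sigma_-,\sigma_+)$, and its estimators are
$(-\beta_T^-,-\beta_T^+)$. Up to this \emph{reflection}, the five cases of
Table~\ref{table:summary} exhaust the possible signs. We keep the names given
to them in \cite{LP}, but ergodicity and recurrence play no role in the
proofs.

\section{Long time behavior of the estimators}
\label{sec:results}

The starting point $\xi_0$ is arbitrary unless we say otherwise. Throughout,
$\cN^+$ and $\cN^-$ are independent standard Gaussian variables. For $x,u>0$,
we set
\begin{equation*}
  h_\pm(x,u)=\frac{x}{\sigma_\pm\sqrt{2\pi u^3}}
  \exp\Bigl(-\frac{(x\pm b_\pm u)^2}{2\sigma_\pm^2u}\Bigr).
\end{equation*}

\begin{proposition}[Ergodic case \textbf{E}]
\label{prop:E}
Let $b_+<0<b_-$ and $c_\pm=|b_\mp|/(|b_+|+|b_-|)$. Almost surely,
$Q_T^\pm/T\to c_\pm$ and $\beta_T^\pm\to b_\pm$. Moreover,
\begin{equation*}
  \sqrt T\,(\beta_T^+-b_+,\ \beta_T^--b_-)\convl
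  \Bigl(\frac{\sigma_+}{\sqrt{c_+}}\cN^+,\ \frac{\sigma_-}{\sqrt{c_-}}\cN^-\Bigr).
\end{equation*}
\end{proposition}

\begin{proposition}[Null recurrent case \textbf{N0}]
\label{prop:N0}
Let $b_+=b_-=0$ and $\xi_0=0$. Almost surely, $\beta_T^\pm\to0$. For every
$T>0$, $\sqrt T(\beta_T^+,\beta_T^-)\eqlaw(\beta_1^+,\beta_1^-)$, and
$Q_T^+/T=1-Q_T^-/T$ has the density
\begin{equation}
  \label{eq:arcsine}
  \frac1{\pi\sqrt{u(1-u)}}\cdot
  \frac{\sigma_+/\sigma_-}{1-(1-\sigma_+^2/\sigma_-^2)u},\qquad0<u<1.
\end{equation}
The triple $(\xi_1,L_1(\xi),Q_1^+)$ has the density
\begin{equation}
  \label{eq:tri}
  p(\rho,\lambda,\tau)=
  \begin{cases}
    \sigma_+^{-2}\,h_+(\lambda/2+\rho,\tau)\,h_-(\lambda/2,1-\tau)&\text{if }\rho\geq0,\\
    \sigma_-^{-2}\,h_+(\lambda/2,\tau)\,h_-(\lambda/2-\rho,1-\tau)&\text{if }\rho<0,
  \end{cases}
\end{equation}
for $\lambda>0$ and $0<\tau<1$, with $p=0$ elsewhere. The density of
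$(\beta_1^+,\beta_1^-)$ at $(y,z)$ is
\begin{equation}
  \label{eq:densbeta}
  \int_0^12\tau(1-\tau)\,
  p\bigl(y\tau+z(1-\tau),\ |y\tau+z(1-\tau)|-y\tau+z(1-\tau),\ \tau\bigr)\vd\tau.
\end{equation}
\end{proposition}

\begin{proposition}[Null recurrent case \textbf{N1}]
\label{prop:N1}
Let $b_+=0<b_-$. Almost surely, $Q_T^+/T\to1$ and $\beta_T^\pm\to b_\pm$.
Let $w$ be a standard Brownian motion independent of $\cN^-$, and take
$\cN^+=w(1)$ and $\cT=\max_{u\leq1}(-w(u))$. Then
\begin{equation}
  \label{eq:N1}
  \Bigl(\frac{Q_T^-}{\sqrt T},\ \sqrt T(\beta_T^+-b_+),\ T^{1/4}(\beta_T^--b_-)\Bigr)
  \convl
  \Bigl(\frac{\sigma_+}{b_-}\cT,\ \sigma_+\cN^+,\
  \sigma_-\sqrt{\frac{b_-}{\sigma_+}}\,\frac{\cN^-}{\sqrt{\cT}}\Bigr).
\end{equation}
\end{proposition}

\begin{remark}
\label{rem:N1}
By the reflection principle, $\cT\eqlaw|\cN|$ for a standard Gaussian
variable $\cN$. So \eqref{eq:N1} is the limit of \cite[Proposition~5]{LP},
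except that $\cN$ is there said to be independent of $\cN^+$. Here
$\cT+\cN^+\geq0$.

One can see that independence is impossible without using our proof. By
\eqref{eq:beta}, $\xi_T-\xi_0=Q_T^+\beta_T^++Q_T^-\beta_T^-$. Under
independence, $\xi_T/\sqrt T$ would thus converge in law to
$\sigma_+(\cN^++|\cN|)$, which is negative with probability $1/4$. Then
$\EE[Q_T^-/T]=T^{-1}\int_0^T\PP(\xi_t<0)\vd t$ would tend to $1/4$,
contradicting $Q_T^+/T\to1$.
\end{remark}

In the transient cases, $g=\sup\{t\geq0:\xi_t=0\}$ is the last zero of $\xi$,
with $\sup\emptyset=0$. For $b_+>0$ and $r>0$, we set
\begin{equation}
  \label{eq:densR}
  p_\cR(r)=\frac r{\sigma_-\sqrt2}
  \Bigl(\frac{b_+}{\sigma_+^2}+\frac{[b_-]^-}{\sigma_-^2}\Bigr)
  \Bigl(\frac{2rb_+}{\sigma_+^2}+\frac{(r-b_-)^2}{2\sigma_-^2}\Bigr)^{-3/2}.
\end{equation}

\begin{proposition}[Transient case \textbf{T0}]
\label{prop:T0}
Let $b_+>0$ and $b_-\geq0$. Almost surely, $\xi_T\to+\infty$, $g<\infty$,
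$Q_T^+/T\to1$ and $\beta_T^+\to b_+$. Moreover, $\sqrt T(\beta_T^+-b_+)$
converges in law to $\sigma_+\cN^+$. If $\xi_0=0$, then almost surely
\begin{equation*}
  \beta_T^-=\cR^-\text{ for all }T>g,\qquad\text{where}\qquad
  \cR^-=\frac{L_\infty(\xi)}{2Q_\infty^-}=\frac{L_\infty(\xi)}{2Q_g^-},
\end{equation*}
and $\cR^-$ has the density \eqref{eq:densR}.
\end{proposition}

\begin{proposition}[Transient case \textbf{T1}]
\label{prop:T1}
Let $b_-<0<b_+$ and $\xi_0=0$. Then
\begin{equation}
  \label{eq:escape}
  \PP(A^+)=1-\PP(A^-)=\frac{\sigma_-^2b_+}{\sigma_-^2b_++\sigma_+^2|b_-|}.
\end{equation}
Under $\PP_\pm=\PP(\,\cdot\mid A^\pm)$, almost surely $\xi_T\to\pm\infty$,
$g<\infty$, $Q_T^\pm/T\to1$ and $\beta_T^\pm\to b_\pm$, while
\begin{equation*}
  \beta_T^\mp=\pm\cR^\mp\text{ for all }T>g,\qquad\text{where}\qquad
  \cR^\mp=\frac{L_\infty(\xi)}{2Q_\infty^\mp}
\end{equation*}
is a ratio of two finite, positive random variables. Under $\PP_\pm$,
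$\sqrt T(\beta_T^\pm-b_\pm)$ converges in law to $\sigma_\pm\cN^\pm$. The
density of $\cR^-$ under $\PP_+$ is \eqref{eq:densR}, and that of $\cR^+$
under $\PP_-$ is \eqref{eq:densR} with the reflected parameters.
\end{proposition}

\begin{remark}
\label{rem:T1}
The Bernoulli variable of \cite[Proposition~7]{LP} is $\ind{A^+}$. Its
parameter is printed there as $\sigma_-b_+/(\sigma_+b_-+\sigma_-b_+)$, which
never lies in $[0,1]$ when $b_-<0<b_+$.
\end{remark}

\section{Auxiliary results}
\label{sec:aux}

\subsection{Brownian motion at a random time}

The next lemma is F.~Anscombe's argument \cite{anscombe}. It requires no
independence.

\begin{lemma}
\label{lem:time}
Let $(Z_T)_{T\geq1}$ be continuous processes on $[0,\infty)$, all with the
same law. Let $U_T,V_T\geq0$ be random variables such that $(V_T)_{T\geq1}$
is tight and $U_T=V_T+\op$. Then $Z_T(U_T)=Z_T(V_T)+\op$.
\end{lemma}

\begin{proof}
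For $\epsilon,K>0$ and $0<\delta<1$, the probability that
$|Z_T(U_T)-Z_T(V_T)|>\epsilon$ is at most
\begin{equation*}
  \PP(V_T>K)+\PP(|U_T-V_T|>\delta)
  +\PP\Bigl(\max_{u,v\leq K+1,\ |u-v|\leq\delta}|Z_1(u)-Z_1(v)|>\epsilon\Bigr).
\end{equation*}
Let $T\to\infty$, then $\delta\to0$, then $K\to\infty$.
\end{proof}

For $a>0$, let $B^{\pm,a}(u)=a^{-1/2}B^\pm(au)$. For any $a,a'>0$, the
processes $B^{+,a}$ and $B^{-,a'}$ are independent standard Brownian motions.
Suppose that $Q_T^\pm/T$ tends almost surely to a constant $c>0$ on an
event~$A$. By \eqref{eq:error},
$\sqrt T(\beta_T^\pm-b_\pm)=\sigma_\pm(T/Q_T^\pm)B^{\pm,T}(Q_T^\pm/T)$.
Lemma~\ref{lem:time}, with $V_T=c$, $U_T=Q_T^\pm/T$ on $A$ and $U_T=c$
outside $A$, gives
\begin{equation}
  \label{eq:clt}
  \sqrt T(\beta_T^\pm-b_\pm)=\frac{\sigma_\pm}c\,B^{\pm,T}(c)+\op
  \quad\text{on }A.
\end{equation}

\subsection{Maxima and passage times}
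\label{sec:passage}

In this subsection $\xi_0=0$, so that $X^\pm(0)=0$. For $x>0$, let
$H(x)=\inf\{v:X^-(v)=x\}$. We need three standard laws
\cite[Sections~2.8.A and~3.5.C]{KS}.
\begin{enumerate}[label=(\alph*)]
  \item $\PP(H(x)\in\mathrm{d}v)=h_-(x,v)\vd v$ on $(0,\infty)$. The
  remaining mass, if any, is at $+\infty$.
  \item If $\pm b_\pm>0$, then $S^\pm(\infty)$ is exponential with rate
  $2|b_\pm|/\sigma_\pm^2$.
  \item If $b_\pm=0$ and $u>0$, then
  $S^\pm(u)\eqlaw\sigma_\pm\sqrt u\,|\cN^\pm|$, and the pair
  $(S^\pm(u)-X^\pm(u),S^\pm(u))$ has the density
  $2\sigma_\pm^{-2}h_\pm(x+\rho,u)$ at $(\rho,x)\in(0,\infty)^2$.
\end{enumerate}

\begin{lemma}
\label{lem:level}
Let $Y>0$ be a random variable that has a density and is independent of
$B^-$. Almost surely, every $v\in[0,\infty)$ such that $S^-(v)=Y$ is equal to
$H(Y)$.
\end{lemma}

\begin{proof}
Almost surely, $S^-(q)\neq Y$ for every rational $q\geq0$. If $S^-(v)=Y$,
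then $H(Y)\leq v$ and $S^-=Y$ on $[H(Y),v]$. This interval contains no
rational number, so it is a single point.
\end{proof}

\section{Proofs of the long time behavior}
\label{sec:proofs}

In the cases \textbf{E}, \textbf{N0} and \textbf{N1}, points (i) and (ii) of
Lemma~\ref{lem:regime} already show that, almost surely,
\begin{equation}
  \label{eq:lln}
  \beta_T^\pm\to b_\pm\qquad\text{and}\qquad\ell_T/Q_T^\pm\to|b_\pm|.
\end{equation}

\subsection{The ergodic case (\textbf{E})}

By \eqref{eq:lln}, $Q_T^+/Q_T^-\to|b_-|/|b_+|$, that is,
$Q_T^\pm/T\to c_\pm$. Apply \eqref{eq:clt} on both sides. The variables
$B^{+,T}(c_+)$ and $B^{-,T}(c_-)$ are independent centered Gaussian variables
with variances $c_+$ and $c_-$. This proves Proposition~\ref{prop:E}.\qed

\subsection{The null recurrent case without drift (\textbf{N0})}

\emph{Scaling and occupation time.} Fix $T>0$. The function
$u\mapsto S^+(u)-S^-(T-u)$ is non-decreasing on $[0,T]$, and it vanishes at
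$Q_T^+$ by \eqref{eq:key}. By (c) and independence, it almost surely vanishes
neither at $0$, nor at $T$, nor at any rational point. So $Q_T^+$ is its only
zero, and $0<Q_T^+<T$.

With \eqref{eq:xi} and \eqref{eq:key}, this expresses $(\xi_1,\ell_1,Q_1^+)$
as a function of $(B^+,B^-)$, and $(\xi_T/\sqrt T,\ell_T/\sqrt T,Q_T^+/T)$ as
the same function of $(B^{+,T},B^{-,T})$. Hence
\begin{equation}
  \label{eq:scaling}
  (\xi_T/\sqrt T,\ \ell_T/\sqrt T,\ Q_T^+/T)\eqlaw(\xi_1,\ell_1,Q_1^+),
\end{equation}
and \eqref{eq:beta} gives the scaling of the estimators. Furthermore,
$Q_1^+\leq u$ if and only if $S^+(u)\geq S^-(1-u)$. By (c),
\begin{equation*}
  \PP(Q_1^+\leq u)
  =\PP\bigl(\sigma_+\sqrt u\,|\cN^+|\geq\sigma_-\sqrt{1-u}\,|\cN^-|\bigr)
  =\frac2\pi\arctan\Bigl(\frac{\sigma_+}{\sigma_-}\sqrt{\frac u{1-u}}\Bigr),
\end{equation*}
whose derivative is \eqref{eq:arcsine}.

\medskip\noindent
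\emph{Joint density.} Since $Q_\infty^+=\infty$, the map $t\mapsto u=Q_t^+$
sends the measure $\ind{\xi_t>0}\vd t$ to the Lebesgue measure on
$[0,\infty)$. When $\xi_t>0$, Lemma~\ref{lem:key} gives
\begin{equation*}
  \xi_t=S^+(u)-X^+(u),\qquad\ell_t=S^+(u),\qquad S^-(Q_t^-)=S^+(u).
\end{equation*}
By Lemma~\ref{lem:level} with $Y=S^+(u)$ and Fubini's theorem, almost surely
the last equality forces $Q_t^-=H(S^+(u))$, except for a Lebesgue null set of
values of $u$. For any Borel function $F\geq0$, it follows from (a), (c) and
the independence of $X^+$ and $H$ that
\begin{align*}
  &\EE\int_0^\infty F(\xi_t,\ell_t,Q_t^+,Q_t^-)\ind{\xi_t>0}\vd t\\
  &\qquad=\EE\int_0^\infty F\bigl(S^+(u)-X^+(u),S^+(u),u,H(S^+(u))\bigr)\vd u\\
  &\qquad=\int_{(0,\infty)^4}F(\rho,x,u,v)\,\frac2{\sigma_+^2}
  h_+(x+\rho,u)\,h_-(x,v)\vd\rho\vd x\vd u\vd v.
\end{align*}
Take $F(\rho,x,u,v)=f(\rho/\sqrt t,x/\sqrt t,u/t)\ind{t\leq1}$, where $t=u+v$
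and $f\geq0$ is Borel. By \eqref{eq:scaling}, the first line equals
$\EE[f(\xi_1,\ell_1,Q_1^+)\ind{\xi_1>0}]$. In the last line, substitute
$(\sqrt t\rho,\sqrt tx,t\tau,t(1-\tau))$ for $(\rho,x,u,v)$. The Jacobian is
$t^2$ and $h_\pm(\sqrt tx,tu)=h_\pm(x,u)/t$, so $t$ drops out of the
integrand. On $\{\xi_1>0\}$, the triple $(\xi_1,\ell_1,Q_1^+)$ therefore has
the density $2\sigma_+^{-2}h_+(x+\rho,\tau)h_-(x,1-\tau)$.

With $\lambda=2x$, this is the first line of \eqref{eq:tri}. The second line
follows by reflection, and
$\PP(\xi_1=0)=\EE\int_0^1\ind{\xi_t=0}\vd t=0$ by \eqref{eq:scaling}.

Finally, by \eqref{eq:beta}, $(\beta_1^+,\beta_1^-,Q_1^+)=(y,z,\tau)$ is
equivalent to $(\xi_1,L_1(\xi),Q_1^+)=(\rho,\lambda,\tau)$ with
$\rho=y\tau+z(1-\tau)$ and $\lambda=|\rho|-y\tau+z(1-\tau)$. This change of
variables has Jacobian $2\tau(1-\tau)$, which gives \eqref{eq:densbeta} and
proves Proposition~\ref{prop:N0}.\qed

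\subsection{The null recurrent case with drift (\textbf{N1})}

By \eqref{eq:lln}, $Q_T^-/Q_T^+\to0$, so that $Q_T^+/T\to1$. Then
\eqref{eq:clt} gives
\begin{equation}
  \label{eq:N1a}
  \sqrt T(\beta_T^+-b_+)=\sigma_+B^{+,T}(1)+\op.
\end{equation}
Let $m_T(u)=\max_{v\leq u}(-B^{+,T}(v))$. As $b_+=0$, the quantities
$S^+(Tu)$ and $\sigma_+\sqrt T\,m_T(u)$ differ by at most $|\xi_0|$. By
\eqref{eq:key} and Lemma~\ref{lem:time},
\begin{equation*}
  \ell_T/\sqrt T=\sigma_+m_T(Q_T^+/T)+\op=\sigma_+m_T(1)+\op.
\end{equation*}
Since $\ell_T/Q_T^-\to b_-$, we obtain
\begin{equation}
  \label{eq:N1b}
  Q_T^-/\sqrt T=V_T+\op\qquad\text{with}\qquad V_T=\sigma_+m_T(1)/b_-.
\end{equation}
The law of $V_T$ does not depend on $T$, so Lemma~\ref{lem:time} applies
again:
\begin{equation}
  \label{eq:N1c}
  T^{-1/4}B^-(Q_T^-)=B^{-,\sqrt T}(Q_T^-/\sqrt T)=B^{-,\sqrt T}(V_T)+\op.
\end{equation}
Now $V_T$ is a function of $B^{+,T}$, which is independent of
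$B^{-,\sqrt T}$. Hence, for every $T$,
\begin{equation*}
  \bigl(V_T,\ B^{+,T}(1),\ B^{-,\sqrt T}(V_T)\bigr)
  \eqlaw\bigl(V,\ \cN^+,\ \sqrt V\cN^-\bigr)
  \qquad\text{with}\qquad V=\sigma_+\cT/b_->0.
\end{equation*}
By \eqref{eq:error}, $T^{1/4}(\beta_T^--b_-)$ is $\sigma_-$ times the ratio
of \eqref{eq:N1c} to \eqref{eq:N1b}. So \eqref{eq:N1} follows from
\eqref{eq:N1a}--\eqref{eq:N1c} and the continuous mapping theorem. This
proves Proposition~\ref{prop:N1}.\qed

\subsection{The transient cases (\textbf{T0}) and (\textbf{T1})}

Let $b_+>0$, and set $\theta_+=2b_+/\sigma_+^2$ and
$\theta_-=2[b_-]^-/\sigma_-^2$. In case \textbf{T0}, we have $\theta_-=0$ and
$S^+(\infty)<\infty=S^-(\infty)$. In case \textbf{T1}, the two overall maxima
are independent exponential variables with rates $\theta_+$ and $\theta_-$,
by (b). In both cases, they are almost surely distinct and
\begin{equation*}
  \PP(A^+)=1-\PP(A^-)=\frac{\theta_+}{\theta_++\theta_-},
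\end{equation*}
which gives \eqref{eq:escape}. It is enough to argue under
$\PP_+=\PP(\,\cdot\mid A^+)$. Indeed, $\PP_+=\PP$ in case \textbf{T0}, and
the statements under $\PP_-$ in case \textbf{T1} follow by reflection.

\medskip\noindent
\emph{The consistent estimator.} On $A^+$, Lemma~\ref{lem:regime} gives
$Q_T^+/T\to1$, $\beta_T^+\to b_+$ and $\xi_T\to+\infty$, whence $g<\infty$.
The conditioning does not affect the Gaussian limit, by the usual mixing
argument \cite{renyi}. Let
\begin{equation*}
  A_T=\{S^+(\sqrt T)<S^-(\sqrt T)\}
  \quad\text{and}\quad
  N_T=\frac{B^+(\sqrt T+T)-B^+(\sqrt T)}{\sqrt T}.
\end{equation*}
Then $N_T$ is a standard Gaussian variable independent of $A_T$, and
$\ind{A_T}\to\ind{A^+}$ almost surely. So $N_T$ converges in law to $\cN^+$
under $\PP_+$. Since $N_T=B^{+,T}(1)+\op$, it follows from \eqref{eq:clt}
that $\sqrt T(\beta_T^+-b_+)$ converges in law to $\sigma_+\cN^+$ under
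$\PP_+$.

\medskip\noindent
\emph{The inconsistent estimator.} Let $\xi_0=0$ and $Y=S^+(\infty)$. Up to a
null set, $A^+=\{H(Y)<\infty\}$. On this event, Lemma~\ref{lem:regime} and
\eqref{eq:key} give $Q_\infty^-<\infty$ and $S^-(Q_\infty^-)=\ell_\infty=Y$.
By Lemma~\ref{lem:level},
\begin{equation*}
  (\ell_\infty,Q_\infty^-)=(Y,H(Y)).
\end{equation*}
By (a), (b) and independence, this pair has the density
$(\theta_++\theta_-)e^{-\theta_+x}h_-(x,v)$ on $(0,\infty)^2$ under $\PP_+$.

After time $g$, the path is positive, so $\ell$ and $Q^-$ are constant. By
\eqref{eq:beta}, $\beta_T^-=\ell_\infty/Q_\infty^-=\cR^-$ for $T>g$. With
$\kappa=\theta_+r+(r-b_-)^2/(2\sigma_-^2)$, the density of this ratio at
$r>0$ is
\begin{align*}
  (\theta_++\theta_-)\int_0^\infty e^{-\theta_+rv}h_-(rv,v)\,v\vd v
  &=\frac{(\theta_++\theta_-)r}{\sigma_-\sqrt{2\pi}}
  \int_0^\infty\sqrt v\,e^{-\kappa v}\vd v\\
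  &=\frac{(\theta_++\theta_-)r}{2\sqrt2\,\sigma_-}\,\kappa^{-3/2}.
\end{align*}
This is \eqref{eq:densR}. Propositions~\ref{prop:T0} and~\ref{prop:T1} are
proved.\qed

\section{Consequences for the likelihood ratio}
\label{sec:lik}

The dependence found in Proposition~\ref{prop:N1} leaves the test of
\cite[Section~7.1]{LP} intact. By \eqref{eq:lik}, in the cases \textbf{E}
and \textbf{N1},
\begin{equation*}
  2\log\frac{G_T(\beta_T^+,\beta_T^-)}{G_T(b_+,b_-)}
  =\sum_\pm\frac{Q_T^\pm(\beta_T^\pm-b_\pm)^2}{\sigma_\pm^2}
  \convl(\cN^+)^2+(\cN^-)^2,
\end{equation*}
and $\cN^+$ and $\cN^-$ are independent in both cases.

It does affect the local asymptotic mixed normality stated in
\cite[Section~7.2]{LP} for case \textbf{N1}. With $V=\sigma_+\cT/b_-$ and
$k_\pm\in\RR$, formulas \eqref{eq:lik} and \eqref{eq:N1} give
\begin{equation*}
  \log\frac{G_T(b_++k_+T^{-1/2},\,b_-+k_-T^{-1/4})}{G_T(b_+,b_-)}
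  \convl
  \frac{k_+\cN^+}{\sigma_+}+\frac{k_-\sqrt V\cN^-}{\sigma_-}
  -\frac{k_+^2}{2\sigma_+^2}-\frac{k_-^2V}{2\sigma_-^2}.
\end{equation*}
Mixed normality requires the linear part to be Gaussian conditionally on the
information, hence on $V$. This holds for each parameter when the other one
is known. It fails for the pair $(b_+,b_-)$, because
$\cN^+\geq-b_-V/\sigma_+$.

\end{document}
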